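\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aut}{\mathrm{Aut}_{\mathrm{tor}}}
\newcommand{\f}{\tfrac}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{The classification of Delsarte surfaces with maximal Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esser and Li proved that a weighted Delsarte surface with quotient singularities has maximal Picard number if its toric automorphism group has exponent $1,2,3,4$, or $6$. We determine all Delsarte surfaces with maximal Picard number, with no assumption on weights or singularities. Those of positive geometric genus are birational to toric quotients of the members of one series of elliptic surfaces, or of $28$ sporadic surfaces. In particular, only finitely many birational classes are of general type. Their geometric genus is at most $15$, and at most $10$ for well-formed surfaces with quotient singularities. Both bounds are sharp.
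\end{abstract}

\maketitle

\section{Introduction}

A smooth complex projective surface has \textit{maximal Picard number} if the rank $\rho$ of its N\'eron--Severi group equals $h^{1,1}$. This is automatic when the geometric genus $p_g$ vanishes, but other examples are hard to find; see \cite{Beauville,Persson}. For a singular surface, this property and the geometric genus will always refer to a resolution.

A \textit{Delsarte surface} is an irreducible surface $X\subset\PP(a_0,a_1,a_2,a_3)$ defined by a sum $M_0+M_1+M_2+M_3$ of four monomials with invertible exponent matrix. Shioda's algorithm \cite{Shioda86} decides whether any one such surface has maximal Picard number. Sch\"utt \cite{Schuett} found a quintic that does. Heijne \cite{Heijne} showed that in $\PP^3$, among Delsarte surfaces of degree at least $5$ with ADE singularities, the only others are the sextics
\begin{equation}\label{eq:sextics}
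x_0^6+x_1^6+x_2^6+x_3^6=0,\qquad x_0^5x_1+x_0x_1^5+x_2^5x_3+x_2x_3^5=0.
\end{equation}

Esser and Li \cite{EL} allowed arbitrary weights. For well-formed $X$ with quotient singularities, they proved that the Picard number is maximal if the group $\Aut(X)$ of toric automorphisms has exponent $1,2,3,4$, or $6$. This condition is not necessary, as they showed by constructing elliptic examples of every positive geometric genus. They also observed, on the basis of a computer search, that examples of general type seem to be sporadic.

In this paper, we replace their sufficient condition by a complete classification. To state it, let $\Delta\subset\mathbb R^3$ be the open tetrahedron with vertices
$$p_0=(0,0,0),\quad p_1=(0,1,1),\quad p_2=(1,0,1),\quad p_3=(1,1,0).$$
These generate the lattice $D$ of integer vectors with even coordinate sum. Embed the character lattice of the torus of $\PP(a_0,a_1,a_2,a_3)$ in $\Q^3$ by sending $M_i/M_0$ to $p_i$, and call the image $L(X)$. This lattice contains $D$ and determines $X$ birationally. Its sublattices containing $D$ correspond to the quotients of $X$ by subgroups of $\Aut(X)$.

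\begin{theorem}\label{thm:main}
A Delsarte surface $X$ has maximal Picard number if and only if either $p_g(X)=0$ or, after a signed permutation of the coordinates, $L(X)$ is contained in
\begin{enumerate}
\item the lattice $E_n=\frac1n\Z\times\frac12\Z\times\frac12\Z$ for some $n\ge1$, or
\item one of the lattices $L_1,\dots,L_{28}$ in Table~\ref{tab:main}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.3}
\centering
$\begin{array}{c|l|c|c|c||c|l|c|c|c}
i&\text{generators over }D&|L_i/D|&e&p_g&i&\text{generators over }D&|L_i/D|&e&p_g\\ \hline
1&(\f12,0,0),(0,\f16,\f1{10})&120&60&15&15&(\f12,0,0),(0,\f1{12},\f5{12})&48&12&3\\
2&(\f13,0,0),(0,\f14,0),(0,0,\f14)&96&24&14&16&(\f12,0,0),(\f14,\f1{12},\f16)&48&12&2\\
3&(\f12,0,0),(0,\f16,0),(0,0,\f16)&144&12&13&17&(\f25,0,0),(0,\f1{10},\f3{10})&50&10&2\\
4&(\f12,\f1{12},0),(\f12,0,\f14)&96&24&12&18&\f14p_1,\f14p_2,\f14p_3&64&4&1\\
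5&(\f12,0,0),(0,\f14,0),(0,0,\f16)&96&24&11&19&(\f23,0,0),(0,\f5{18},\f7{18})&54&18&1\\
6&\f16p_1,\f16p_2,\f16p_3&216&6&10&20&(1,0,0),\f1{24}(1,4,5)&48&24&1\\
7&(\f16,\f14,0),(\f16,0,\f14),(0,\f14,\f14)&96&24&10&21&(1,0,0),\f1{21}(1,4,5)&42&42&1\\
8&(\f16,0,0),(0,\f15,\f25)&60&60&8&22&(\f23,0,0),(0,\f14,\f5{12})&36&12&1\\
9&(\f13,0,0),(\f12,\f1{10},\f3{10})&60&60&7&23&(\f12,0,0),(0,\f18,\f38)&32&8&1\\
10&(\f12,\f18,0),(\f12,0,\f14)&64&16&6&24&(\f12,0,0),(\f14,\f18,\f38)&32&8&1\\
11&(\f13,0,0),(0,\f1{12},\f5{12})&72&12&6&25&(1,0,0),\f1{15}(1,4,5)&30&30&1\\
12&(\f12,0,0),(0,\f14,0),(0,0,\f14)&64&8&5&26&(1,0,0),\f1{14}(1,3,5)&28&28&1\\
13&(\f12,0,0),(0,\f1{10},\f3{10})&40&20&5&27&(1,0,0),\f1{12}(1,2,5)&24&12&1\\
14&(\f13,0,0),(\f12,\f18,\f38)&48&24&4&28&(1,0,0),\f19(1,2,4)&18&18&1
\end{array}$
\medskip
\caption{The sporadic lattices. The toric automorphism group is isomorphic to $L_i/D$, and $e$ is its exponent.}\label{tab:main}
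\end{table}

Every lattice in the theorem comes from a Delsarte surface. The exponent criterion of \cite[Theorem 1.1]{EL} corresponds to the sublattices of $L_6$ and $L_{18}$. The classification also gives a restriction in the opposite direction.

\begin{theorem}\label{thm:aut}
Let $X$ be a Delsarte surface with maximal Picard number and $p_g>0$. Then either $X$ is elliptic and $\Aut(X)$ has a cyclic subgroup of index at most $4$, or $\Aut(X)$ has order at most $216$ and exponent dividing one of $16,18,24,28,42,60$. If $\Aut(X)$ has odd order, then $X$ is birational to Sch\"utt's quintic.
\end{theorem}

Our last result confirms the observation of Esser and Li on surfaces of general type. It also shows that, apart from elliptic surfaces, the bound $p_g\le10$ which Heijne's list gives in $\PP^3$ holds for all weights.

\begin{theorem}\label{thm:genus}
There are only finitely many birational classes of Delsarte surfaces of general type with maximal Picard number. If $X$ is a non-elliptic Delsarte surface with maximal Picard number, then:
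\begin{enumerate}
\item $p_g(X)\le15$, with equality exactly when $X$ is birational to the double plane
$$w^2=st(s^8+t^2)(s^2+t^8),$$
which is of general type;
\item if $X$ is well-formed and has quotient singularities, then $p_g(X)\le10$, with equality exactly when $X$ is birational to one of the sextics \eqref{eq:sextics}.
\end{enumerate}
\end{theorem}

The starting point is that Shioda's condition on a single $2$-form is the classical condition for a Gauss hypergeometric equation to have finite monodromy. Schwarz's list therefore tells us which points of $\Delta$ the lattice $L(X)$ may contain. Most of the work lies in finding all lattices that avoid the other points. This is done without a computer.

Section~\ref{sect:prelim} recalls Shioda's criterion and Schwarz's list. Section~\ref{sect:test} combines them into a simple test and proves the ``if'' part of Theorem~\ref{thm:main}. Sections~\ref{sect:even} and~\ref{sect:odd} prove the ``only if'' part. Theorems~\ref{thm:aut} and~\ref{thm:genus} are proved in Section~\ref{sect:conseq}.

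\section{Preliminaries}\label{sect:prelim}

\noindent\textbf{Notation:} We work over $\C$. A \textit{lattice} always means a lattice $L$ with $D\subseteq L\subset\Q^3$. We put $C_k=\frac1k\Z/\Z$. The \textit{norm} $\|x\|$ is the distance from $x$ to $\Z$. The \textit{shape} of a vector, or of a vector modulo $1$, is the tuple of norms of its coordinates. Shapes are compared up to order.

\subsection{Lattices and surfaces}
For a lattice $L$, put
$$X_L=\{1+\chi^{p_1}+\chi^{p_2}+\chi^{p_3}=0\}\subset\operatorname{Spec}\C[L].$$
If $dL\subseteq D$, then $X_L$ is a finite quotient of $X_{\frac1dD}$, which is an open subset of the Fermat surface $Y_d$ of degree $d$. In particular, $X_L$ is irreducible. A Delsarte surface $X$ meets the torus in $X_{L(X)}$, and $\Aut(X)=\operatorname{Hom}(L(X)/D,\C^*)$. Conversely, choosing a basis of $L$ and homogenizing turns $X_L$ into a Delsarte surface in $\PP^3$.

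Reordering the four monomials changes $L$ by a permutation of the coordinates and an even number of sign changes. Since $L=-L$, every signed permutation of $L$ gives the same surface. From now on, inclusions in $E_n$ or $L_i$ are understood up to signed permutation.

\subsection{Shioda's criterion}
The barycentric coordinates of $(x,y,z)$ with respect to $\Delta$ are
$$\alpha=\f12(2-x-y-z,\ y+z-x,\ x+z-y,\ x+y-z).$$
They identify $\Q^3/D$ with the group of $\alpha\in(\Q/\Z)^4$ with sum zero. For $p=0,1,2$, let $S_p$ be the set of those $\alpha$ whose coordinates are nonzero and have fractional parts adding up to $p+1$. Thus $S_0$ is identified with $\Delta\cap\Q^3$. The \textit{conjugates} of $\alpha$ are the generators of $\gen\alpha$. Call $L$ \textit{good} if $X_L$ has maximal Picard number.

\begin{proposition}[{\cite{Shioda86}, \cite[Theorem 3.4]{EL}}]\label{prop:shioda}
We have $p_g(X_L)=|L\cap\Delta|$, and the canonical map is given by the characters $\chi^v$ with $v\in L\cap\Delta$. The lattice $L$ is good if and only if no point of $L\cap\Delta$ has a conjugate in $S_1$.
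\end{proposition}

\begin{proof}
We recall the argument, to show that no hypothesis on singularities is needed. The surface $X_L$ is birational to a quotient $Y_d/\Gamma$. The group $H^2$ of a resolution is the sum of $H^2(Y_d)^\Gamma$ and the span of the exceptional curves. The primitive part of $H^2(Y_d,\C)^\Gamma$ is a sum of lines $V(\alpha)$, one for each $\alpha\in L/D$ in $S_0\cup S_1\cup S_2$. For $\alpha\in S_p$ this line has type $(2-p,p)$, and for $p=0$ it is spanned by the corresponding monomial form. The Galois group permutes the lines by conjugating $\alpha$. By the Lefschetz $(1,1)$-theorem, the Picard number is maximal exactly when $H^{2,0}\oplus H^{0,2}$ is Galois stable.
\end{proof}

\subsection{Schwarz's list}
The following is Schwarz's classification \cite{Schwarz} of algebraic hypergeometric functions, in an arithmetic form that goes back to Landau and Errera. For this form, see \cite[Theorem 2 and Tables 1, 2]{GV}, where three of the four coordinates are listed.

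\begin{theorem}\label{thm:schwarz}
An element of $S_0$ has no conjugate in $S_1$ if and only if, up to order, it is $(t,t,\frac12-t,\frac12-t)$ or one of
\begin{gather}
\begin{gathered}\label{eq:eight}
\f16(1,1,1,3),\quad\f1{12}(1,2,2,7),\quad\f1{15}(1,2,4,8),\quad\f1{12}(1,3,3,5),\\
\f1{24}(1,5,7,11),\quad\f1{20}(1,3,7,9),\quad\f1{60}(1,11,19,29),\quad\f1{60}(7,13,17,23),
\end{gathered}\\[4pt]
\begin{gathered}\label{eq:six}
\f1{10}(1,1,1,7),\quad\f1{30}(1,5,5,19),\quad\f1{30}(3,3,7,17),\\
\f1{10}(1,3,3,3),\quad\f1{30}(5,5,7,13),\quad\f1{30}(1,9,9,11).
\end{gathered}
\end{gather}
\end{theorem}

\section{Testing for maximal Picard number}\label{sect:test}

\subsection{The test}
A shape $(a,b,c)$ is \textit{triangular} if $|b-c|<a<b+c$. It is \textit{dihedral} if it is $(a,\frac12,\frac12)$ with $a>0$. It is \textit{allowed} if it is dihedral or one of
\begin{equation}\label{eq:allowed}
\begin{gathered}
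(\f13,\f13,\f13),\quad(\f13,\f14,\f14),\quad(\f13,\f15,\f25),\quad(\f12,\f13,\f13),\\
(\f12,\f13,\f14),\quad(\f12,\f15,\f25),\quad(\f12,\f13,\f15),\quad(\f12,\f13,\f25).
\end{gathered}
\end{equation}
We apply the same words to vectors with these shapes.

\begin{proposition}\label{prop:test}
Every point of $\Delta$ is triangular. A lattice $L$ is good if and only if every point of $L\cap\Delta$ is allowed. Moreover:
\begin{enumerate}
\item if $L$ is good, then every $(x,y,z)\in L$ with $|y|,|z|\le\frac12$ and $\bigl||y|-|z|\bigr|<|x|<|y|+|z|$ is allowed;
\item if $L\supseteq\Z^3$, then $L$ is good if and only if every triangular element of $L/\Z^3$ is allowed.
\end{enumerate}
\end{proposition}

\begin{proof}
Permutations of the barycentric coordinates act on $\Delta$ by permuting $x,y,z$ and by replacing two of them by their complements to $1$. They preserve shapes, and they move any point of $\Delta$ to one with $y,z\le\frac12$. If also $x\le\frac12$, the point equals its shape. Otherwise $|y-z|\le1-y-z<1-x<y+z$, so its shape $(1-x,y,z)$ is triangular and has sum greater than $1$.

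Suppose that the shape is allowed. In the second case, $y$ or $z$ must then be $\frac12$, so a further symmetry moves the point to its shape. The dihedral shapes and the shapes \eqref{eq:allowed}, viewed as points of $\Delta$, have barycentric coordinates $(t,t,\frac12-t,\frac12-t)$ and \eqref{eq:eight}. Hence the allowed points of $\Delta$ are exactly those of Theorem~\ref{thm:schwarz} other than \eqref{eq:six}.

A good lattice cannot contain a point of \eqref{eq:six}. Indeed, multiplying one by $2$ or $\pm4$ gives $\frac15(1,1,1,2)$, $\frac1{15}(1,4,5,5)$, or $\frac1{15}(2,3,3,7)$ up to order, and these are points of $S_0$ absent from Theorem~\ref{thm:schwarz}. The criterion now follows from Proposition~\ref{prop:shioda}. Applying it after a change of signs gives (1), and (2) follows.
\end{proof}

\subsection{The listed lattices are good}
Goodness passes to sublattices, so the next statement proves the ``if'' part of Theorem~\ref{thm:main}.

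\begin{proposition}
The lattices $E_n$ and $L_1,\dots,L_{28}$ are good.
\end{proposition}

\begin{proof}
All of them except $L_{17},L_{19},L_{22}$ contain $\Z^3$, so we can use Proposition~\ref{prop:test}(2). A triangular shape has no zero entry. For $E_n$ it is therefore dihedral.

For $i=1,3,4,5,10,12,13,15,23$, a triangular shape of $L_i$ is $(\frac12,b,c)$ with $b+c>\frac12$. The pairs with $b,c<\frac12$ that occur are $(\frac13,\frac15)$ and $(\frac13,\frac25)$ for $i=1$; $(\frac13,\frac13)$ for $i=3,15$; $(\frac13,\frac14)$ for $i=4,5$; and $(\frac15,\frac25)$ for $i=13$. These give allowed shapes.

For the other lattices containing $\Z^3$, we list all non-dihedral shapes without a zero entry, multiplied by a common denominator $k$. The triangular ones are in bold, and they are all allowed.
{\small
$$\begin{array}{c|c|l}
i&k&\text{shapes}\\ \hline
2&12&\mathbf{(4,3,3)},\ \mathbf{(4,3,6)}\\
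6&6&(1,1,2),\ (1,2,3),\ \mathbf{(2,2,2)}\\
7&12&(2,3,6),\ \mathbf{(4,3,3)}\\
8&30&(5,6,12),\ \mathbf{(10,6,12)},\ \mathbf{(15,6,12)}\\
9&30&(5,3,9),\ (15,3,9),\ \mathbf{(10,6,12)}\\
11&12&(4,1,5),\ (4,2,2),\ \mathbf{(4,3,3)},\ \mathbf{(4,4,4)}\\
14&24&(4,3,9),\ (12,3,9),\ \mathbf{(8,6,6)}\\
16&12&(1,2,3),\ (2,3,5),\ (2,4,6),\ (3,3,6),\ \mathbf{(6,4,4)}\\
18&4&(1,1,2)\\
20&24&(1,4,5),\ (2,8,10),\ (3,9,12),\ (4,4,8),\ (4,7,11),\ \mathbf{(8,8,8)}\\
21&21&(1,4,5),\ (2,8,10),\ (3,6,9),\ \mathbf{(7,7,7)}\\
24&8&(1,2,3),\ (2,2,4)\\
25&15&(1,4,5),\ (2,5,7),\ \mathbf{(5,5,5)}\\
26&14&(1,3,5),\ (2,4,6)\\
27&12&(1,2,5),\ (2,2,4),\ (3,3,6),\ \mathbf{(4,4,4)}\\
28&9&(1,2,4),\ \mathbf{(3,3,3)}
\end{array}$$}

For $L_{17}$, take $(x,y,z)\in L_{17}$ with $0<|y|,|z|<\frac12$. Either $(y,z)$ has shape $(\frac1{10},\frac3{10})$ and $x\in\frac15\Z$, or it has shape $(\frac15,\frac25)$ and $x\in1+\frac25\Z$. In neither case is $\bigl||y|-|z|\bigr|<|x|<|y|+|z|$. Every point of $\Delta$ is congruent modulo $D$ to a point with $|y|,|z|\le\frac12$ satisfying these inequalities, so the points of $L_{17}\cap\Delta$ are dihedral.

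On $L_{19}$ and $L_{22}$, the first two barycentric coordinates lie in $\frac13\Z$. A point of $\Delta$ in these lattices therefore has $x=\frac13$, $y+z=1$, and $|y-\frac12|<\frac16$. It also has $y\in\frac16\Z$ or $y\in\frac14\Z$, respectively, so it is $(\frac13,\frac12,\frac12)$.
\end{proof}

Counting the points of $\Delta$ with the shapes just found gives the values of $p_g$ in Table~\ref{tab:main}.

\subsection{Plane projections}
For the converse, we will project to a coordinate plane. Let $q=(y,z)\in(\Q/\Z)^2$ have shape $(b,c)$, and put $u_\pm=y\pm z$. The norms of $u_+$ and $u_-$ are, in some order, $|b-c|\le\|b+c\|$. They are equal exactly when $2y=0$ or $2z=0$. Adding
$$o=(\f12,\f12)$$
to $q$ fixes $u_\pm$ and changes the shape to $(\frac12-b,\frac12-c)$. Call $q$ \textit{central} if
$$b,c<\f12,\qquad b+c>\f12,\qquad|b-c|<\f14.$$

\begin{lemma}\label{lem:five}
Let $Q\subset(\Q/\Z)^2$ be a finite group containing $Q_0=\gen{(\frac15,\frac25)}$. If $o\notin Q$ and $Q$ has no central element with $b+c>\frac23$, then $Q=Q_0$.
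\end{lemma}

\begin{proof}
Otherwise we may assume that $Q/Q_0$ has prime order $p$. The rotation $(y,z)\mapsto(z,-y)$ preserves $Q_0$. So if $p\le3$, we may assume that $Q$ contains $(\frac12,0)$, $(\frac13,0)$, or $(\frac13,\frac13)$. Adding $(\frac15,\frac25)$ gives the shape $(\frac3{10},\frac25)$, $(\frac7{15},\frac25)$, or $(\frac7{15},\frac4{15})$, contrary to the hypothesis.

Let $p\ge5$. The map $(y,z)\mapsto(y+2z,2y-z)$ has kernel $Q_0$ and fixes $o$. The image of $Q$ contains a point with a coordinate of norm at least $\frac25$. Write it as $o+(S,T)$ with $|S|,|T|\le\frac12$ and $\min(|S|,|T|)\le\frac1{10}$. Then $o+\frac15(S+2T,2S-T)\in Q$, and its shape satisfies
$$\{1-b-c,\ |b-c|\}=\{\f15|3S+T|,\ \f15|S-3T|\}.$$
Both numbers are less than $\frac13$, and the smaller one, $|b-c|$, is less than $\frac14$. As $|Q|$ is odd, $b,c\ne\frac12$. This is again a contradiction.
\end{proof}

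\section{Lattices containing $\Z^3$}\label{sect:even}

In this section we prove the ``only if'' part of Theorem~\ref{thm:main} for a good lattice $L\supseteq\Z^3$ with $L\cap\Delta\ne\emptyset$. Put $H=L/\Z^3$. It has a triangular element, and all its triangular elements are allowed.

The intersection of $H$ with the $x$-axis is $C_r\times0\times0$ for some $r$. Let $Q$ be the projection of $H$ to the $(y,z)$-plane. There is a homomorphism $\phi\colon Q\to\Q/\Z$ with
$$H=\{(x,q):q\in Q,\ rx=\phi(q)\}.$$
The fiber $F(q)=\{x:rx=\phi(q)\}$ is a coset of $C_r$. It contains an element of norm at least $\frac14$ if $r\ge2$, and one of norm at least $\frac13$ if $r\ge3$.

\begin{lemma}\label{lem:fiber}
Suppose that $r\ge2$ and $q\in Q$.
\begin{enumerate}
\item If $q$ is central, its shape is $(\frac13,\frac13)$, $(\frac14,\frac13)$, $(\frac15,\frac13)$, $(\frac13,\frac25)$, or $(\frac15,\frac25)$.
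\item If $q$ has shape $(\frac13,\frac13)$ or $(\frac14,\frac14)$, then $r\in\{2,3\}$ and $\phi(q)=0$.
\item If $q$ has shape $(\frac15,\frac25)$, then $r\in\{2,3,6\}$ and $\phi(q)=0$.
\item If $Q\subseteq C_6^2$ has an element of shape $(\frac13,\frac13)$, then $L$ lies in $L_3$ or $L_6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x\in F(q)$ has norm at least $\frac14$, then $(x,q)$ is triangular, hence allowed.

(2) Here $F(q)\subseteq\{0,\pm\frac13,\frac12\}$, so $F(q)$ is $C_2$ or $C_3$.

(3) Elements of $F(q)$ of norm at least $\frac14$ have norm $\frac13$ or $\frac12$. Thus $\phi(q)$ is killed by both $6$ and $5$, and $F(q)=C_r$. For $r\ne2,3,6$, some generator of $C_r$ has norm at least $\frac14$, which is impossible.

(4) By (2), $r\in\{2,3\}$, and $2\phi(q)=0$ if $q$ has shape $(\frac16,\frac16)$ or $(\frac16,\frac13)$. For the first shape, $F(q)$ avoids $\frac14$ and $\frac16$, so $\phi(q)=0$. For the second it avoids $\frac14$ and $\frac13$, so $(r,\phi(q))$ is $(2,0)$ or $(3,\frac12)$. Elements of these two shapes and of shape $(\frac13,\frac13)$ generate $Q$. Hence either $r=2$ and $\phi=0$, or $r=3$ and $\phi=3y+3z$.
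\end{proof}

An \textit{axis element} of $H$ is one with exactly one nonzero coordinate. We distinguish three cases.

\subsection{There are dihedral elements and axis elements}
The double of a dihedral element other than $(\frac12,\frac12,\frac12)$ is an axis element. We can therefore choose the $x$-axis so that $r\ge2$ and $o\in Q$. Among such choices, take one with $r$ maximal.

Let $m_y,m_z$ be the orders of the two coordinate projections of $Q$. Both are even, and if both equal $2$ then $L$ lies in some $E_n$. There is an element $q\in Q$ whose coordinates have orders exactly $m_y$ and $m_z$, because no Sylow subgroup of $Q$ is a union of two proper subgroups.

\medskip
\noindent\textbf{Suppose first that $m_y,m_z\ge4$.}
If the norms of $u_\pm$ at an element of $Q$ are distinct, both less than $\frac12$, and one is less than $\frac14$, then that element or its translate by $o$ is central. Applying Lemma~\ref{lem:fiber}(1) to multiples, we see in particular:
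\begin{equation}\label{eq:star}
\text{if one of $u_\pm$ vanishes at an element of $Q$, the other has order at most $3$.}
\end{equation}
No conjugate of $q$ is central, since both coordinates have even order. If a conjugate becomes central after adding $o$, its shape is $(\frac16,\frac16)$, $(\frac14,\frac16)$, $(\frac3{10},\frac16)$, $(\frac16,\frac1{10})$, or $(\frac3{10},\frac1{10})$. Otherwise either one of $u_\pm(q)$ is $\frac12$, or their orders are $3$ and $4$. The latter contradicts \eqref{eq:star} for $3q$. In the former case, \eqref{eq:star} for $2q$ shows that the other norm is $0,\frac14,\frac13$, or $\frac16$. The shape of $q$ is then $(\frac14,\frac14)$, $(\frac18,\frac38)$, $(\frac1{12},\frac5{12})$, or $(\frac16,\frac13)$, and the last has a coordinate of odd order. Up to conjugation and signed permutation, seven possibilities remain.

\smallskip
\noindent\textit{(a) $q=(\frac16,\frac16)$.} Lemma~\ref{lem:fiber}(4) applies.

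\smallskip
\noindent\textit{(b) $q=(\frac14,\frac14)$.} By Lemma~\ref{lem:fiber}(2), $r\in\{2,3\}$ and $\phi$ vanishes on the kernel of $2y+2z$, which is generated by elements of shape $(\frac14,\frac14)$. So $\phi=0$ or $\phi=2y+2z$. Then $L$ lies in $L_{12}$ or $L_{18}$ if $r=2$, and in $L_2$ or $L_7$ if $r=3$.

\smallskip
\noindent\textit{(c) $q=(\frac14,\frac16)$.} As $o\notin\gen q$, we have $Q=C_4\times C_6$. This is generated by $q$ and $q'=(\frac14,\frac13)$. The fiber $F(q)$ has no norm in $(\frac1{12},\frac5{12})$, so $r=2$ and $\|\phi(q)\|\le\frac16$. The fiber $F(q')$ has an element of norm $\frac14$ or $\frac12$, so $2\phi(q')=0$. Since $4q=8q'$, we get $4\phi(q)=0$ and hence $\phi(q)=0$. Thus $L$ is $L_5$ or $L_7$, according as $\phi(q')$ is $0$ or $\frac12$.

\smallskip
\noindent\textit{(d) $q=(\frac16,\frac1{10})$.} The group $\gen q$ has index $2$ in $C_6\times C_{10}$, and $(\frac13,\frac3{10})\notin Q$ by Lemma~\ref{lem:fiber}(1). So $Q=\gen q$. The element $4q$ has shape $(\frac13,\frac25)$, so the norms in $F(4q)$ lie in $[0,\frac1{15}]\cup\{\frac15,\frac12\}$. This forces $F(4q)=C_2$, and hence $r=2$ and $2\phi(q)=0$. Since $\frac14\notin F(q)$, we get $\phi=0$ and $L=L_1$.

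\smallskip
\noindent\textit{(e) $q=(\frac18,\frac38)$, $(\frac1{10},\frac3{10})$, or $(\frac1{12},\frac5{12})$.} If $Q\ne\gen q$, then $Q$ contains $(\frac1p,0)$ for a prime $p\mid m_y$. In each case $q+(\frac1p,0)$ contradicts Lemma~\ref{lem:fiber}(1). So $Q=\gen q$, and we apply Lemma~\ref{lem:fiber}(2),(3) to multiples of $q$.

For $m_y=8$ we get $r\in\{2,3\}$ and $2\phi(q)=0$. As $\frac13\notin F(q)$, the lattice is $L_{23}$, $L_{24}$, or $L_{14}$. For $m_y=10$ we get $r\in\{2,3,6\}$ and $2\phi(q)=0$. As $\frac14,\frac13\notin F(q)$, the lattice is $L_{13}$ or $L_9$. For $m_y=12$ we get $r\in\{2,3\}$ and $\phi(3q)=\phi(4q)=0$, so the lattice is $L_{15}$ or $L_{11}$.

\medskip
\noindent\textbf{Now suppose that $m_z=2$ and $m_y\ge4$.}
If $m_y\ge8$, we may choose $q=(y,\frac12)$ with $\|y\|>\frac14$. An element of $F(q)$ of norm at least $\frac14$ must then be $\frac12$. So $H$ contains $(\frac12,y,\frac12)$ and $(0,2y,0)$, and $r\le3$. The $y$-axis now contradicts the maximality of $r$. Thus $m_y$ is $4$ or $6$. Put $\epsilon=(0,\frac12)$.

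\smallskip
\noindent\textit{(f) $q=(\frac14,\frac12)$.} Here $Q=\gen{q,\epsilon}$, and $F(q)$ meets the arc $(\frac14,\frac34)$ only in points of $\{\frac13,\frac12,\frac23\}$. If $r\ge5$, the arc contains two consecutive points of $F(q)$, so $r=6$. Take an element of largest norm in $F(q)$, and recall that $4\phi(q)=0$. For $r=2,3$ we find $2\phi=0$, so $L$ lies in $L_{12}$ or $L_5$. For $r=4,6$ we find $\phi(q)=0$. Then $L$ is $L_{12}$ or $L_5$ if $\phi(\epsilon)=0$, and $L_{10}$ or $L_4$ if $\phi(\epsilon)=\frac12$.

\smallskip
\noindent\textit{(g) $q=(\frac16,\frac12)$.} Here $Q$ is $\gen q$ or $\gen{q,\epsilon}$, and $F(q)$ meets the arc $(\frac13,\frac23)$ at most in $\frac12$. In particular $r\le6$. If $\epsilon\in Q$, then $2q+\epsilon=(\frac13,\frac12)$, and its fiber has no norm equal to $\frac38$, $\frac3{10}$, or $\frac5{12}$.

If $r=2$, the value of $\phi$ is not $\pm\frac16$ at either of these elements. So $2\phi=0$ or $3\phi=0$, and $L$ lies in $L_5$ or $L_3$. If $r=3$, then $F(q)$ has an element of norm $\frac13$ or $\frac12$, so $2\phi=0$ and $L\subseteq L_3$. If $r\ge4$, then $\frac12\in F(q)$. The three excluded norms show that $\phi(\epsilon)=0$ when $\epsilon\in Q$. Hence $L$ lies in $L_5$, $L_1$, or $L_3$ for $r=4,5,6$, respectively.

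\subsection{There are axis elements but no dihedral elements}
The shape $(\frac13,\frac14,\frac14)$ does not occur, since its double is dihedral. Also, $o\notin Q$ whenever $r\ge2$. We go through the other shapes of \eqref{eq:allowed}, assuming at each step that the earlier ones do not occur.

\smallskip
\noindent\textit{(a) The shapes $(\frac15,\frac13,\frac12)$ and $(\frac25,\frac13,\frac12)$.} We may assume $H\supseteq H_0=C_5\times C_3\times C_2$. Each coset of $H_0$ has two representatives $(x,y,z)$ and $(x+\frac15,y,z)$ whose three norms are at least $\frac3{10},\frac13,\frac14$, respectively. Both are triangular, so \eqref{eq:allowed} forces $x=\frac25$ and $\{\|y\|,\|z\|\}=\{\frac13,\frac12\}$. If $y=\frac12$, then $H$ contains $(0,\frac12,0)$ and hence a dihedral element. So $H=H_0$ and $L\subseteq L_1$.

\smallskip
\noindent\textit{(b) The shape $(\frac13,\frac14,\frac12)$.} We may assume $H\supseteq H_0=C_3\times\gen{(\frac14,\frac12)}$. Each coset of $H_0$ has a representative with norms $a\ge\frac13$ and $b,c\ge\frac14$. It is triangular, or else has shape $(\frac12,\frac14,\frac14)$. If $a=\frac12$, then $b,c\in\{\frac14,\frac13\}$, and adding $(\frac13,0,0)$ gives the triangular shape $(\frac16,b,c)$, which is not allowed. So $a=\frac13$ and $b,c\in\{\frac14,\frac13,\frac12\}$. Thus $H=C_3\times Q$ with $Q\subseteq C_{12}^2$.

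If $q\in Q$ had order $3$, one of $q\pm(\frac14,\frac12)$ would have shape $(\frac5{12},\frac12)$, $(\frac5{12},\frac16)$, or $(\frac14,\frac16)$. With $a=\frac13$, each is triangular and not allowed. Hence $L\subseteq L_2$.

\smallskip
\noindent\textit{(c) The shapes $(\frac13,\frac15,\frac25)$ and $(\frac12,\frac15,\frac25)$.} We may assume $r\ge2$ and $(\frac15,\frac25)\in Q$. A central element with $b+c>\frac23$ would have shape $(\frac13,\frac25)$ and would lift to an element treated in (a). Lemmas~\ref{lem:five} and~\ref{lem:fiber}(3) give $L\subseteq L_8$.

\smallskip
\noindent\textit{(d) The shapes $(\frac12,\frac13,\frac13)$ and $(\frac13,\frac13,\frac13)$.} We may assume $r\ge2$ and $q_0=(\frac13,\frac13)\in Q$. An element of $Q$ with $\|u_-\|<\frac14$ is congruent modulo $q_0$ to a point $(y,z)$ with $|y-z|<\frac14$ and $|y+z-1|\le\frac13$. This point lifts to a triangular element, so it is $\pm q_0$ or has $|y-z|=\frac16$. Hence $u_-$ has kernel $\gen{q_0}$ on $Q$, and its image is $C_k$ with $k\in\{1,2,3,4,6\}$.

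An element of order $9$ in $Q$ would generate $\gen{(\frac19,\frac49)}$ or $\gen{(\frac19,\frac79)}$. Both groups contain an element of the central shape $(\frac29,\frac49)$, which is impossible. So for $k\ne4$ we have $Q\subseteq C_6^2$, and Lemma~\ref{lem:fiber}(4) applies.

If $k=4$, then $Q$ is generated by $q_0+(\frac14,0)$ or $q_0+(\frac14,\frac12)$, after exchanging $y$ and $z$ if necessary. The first contradicts Lemma~\ref{lem:fiber}(1). The second has shape $(\frac5{12},\frac16)$, so all norms in its fiber are at most $\frac14$. That fiber is therefore $\{\pm\frac14\}$, and $L=L_{16}$.

\subsection{There are no axis elements}
An allowed element has an axis element as a multiple, unless it has the shape of $\omega=(\frac12,\frac12,\frac12)$ or of $\theta=(\frac13,\frac13,\frac13)$. These two shapes cannot both occur, as $\omega+\theta$ is triangular and not allowed. Two independent elements with the shape of $\theta$ generate an axis element. So, after changing signs, the set of triangular elements is $\{\omega\}$ or $\{\pm\theta\}$.

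\medskip
\noindent\textbf{The case of $\omega$.}
Let $w\in H\setminus\{0,\omega\}$ have shape $a\le b\le c$. Neither $w$ nor $w+\omega$ is triangular, so
\begin{equation}\label{eq:omega}
a+b\le c,\qquad b+c\ge a+\f12.
\end{equation}
The translates by $H$ of the body $\{|x|+|y|,\ |x|+|z|,\ |y|+|z|<\frac14\}$ are therefore disjoint in $\mathbb R^3/\Z^3$. Its volume is $\frac1{32}$, so $|H|\le32$. A second involution would produce an axis element, and a half of $\omega$ would be triangular. Hence $H=\gen\omega\times K$ with $|K|$ odd and at most $15$.

If an element of $K$ of order $k>1$ has a zero coordinate, its other coordinates have order $k$. By \eqref{eq:omega}, a multiple has shape $(0,\frac1k,\frac{k-1}{2k})$. Doubling gives $\frac3k\ge\frac12$. So the element has shape $(0,\frac13,\frac13)$ or $(0,\frac15,\frac25)$.

An element of prime order $p$ in $K$ without zero coordinates has a multiple $w$ of shape $\frac1p(1,i,j)$, where $i<j<\frac p2$ and $i+j\ge\frac p2+1$. There is no such pair for $p=3,5$, and only $(2,3)$ for $p=7$. For $p=11$ the pairs are $(2,5),(3,4),(3,5),(4,5)$. For $p=13$ they are $(2,6),(3,5),(3,6),(4,5),(4,6),(5,6)$. In these last ten cases, one of $2w,3w,4w$ violates \eqref{eq:omega}.

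Suppose that $|K|$ is $9$ or $15$. Every plane in $C_3^3$ has a vector with exactly one or three nonzero coordinates, so $K$ is cyclic. By the last two paragraphs, the coordinates of a generator have orders $(3,9,9)$ or $(3,5,15)$. In the first case, $K$ has shapes $\frac19(3,2,j)$ and $\frac19(3,4,j')$ with distinct $j,j'\in\{1,2,4\}$. In the second, it has shapes $\frac1{15}(5,6,j)$ for two different $j>0$. Each of these is triangular unless its last numerator is $1$, a contradiction.

Thus $|K|$ is $1,3,5$, or $7$, and $L$ lies in $L_3$, $L_{13}$, or $L_{26}$.

\medskip
\noindent\textbf{The case of $\theta$.}
Put $K=H/\gen\theta$. The sum $s=x+y+z$ is a homomorphism $K\to\Q/\Z$. The coordinates of $w\in H\setminus\gen\theta$ cut the circle into arcs of lengths $g_1\le g_2\le g_3$. Up to sign and order, $w=(t,t+g_2,t+g_1+g_2)$. A real vector of this form lies in $\Delta$ exactly when $4g_1+2g_2<s<2$, and adding $\theta$ increases $s$ by $1$. No such translate lies in $\Delta$, so the fractional part of $s$ satisfies
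\begin{equation}\label{eq:arcs}
0\le\{s(w)\}\le4g_1+2g_2-1=1-2(g_3-g_1).
\end{equation}
In particular $g_3-g_1\le\frac12$. So $K$ embeds in the quotient of $(\Q/\Z)^3$ by the diagonal, and the order $k$ of $w$ in $K$ is the common denominator of the $g_i$.

If $g_1=0$, a multiple of $w$ has arcs $\frac1k(0,1,k-1)$, so $k=2$. Suppose that $k\ge3$. Applying this remark to multiples of $w$ shows that no $kg_i$ is divisible by an odd prime factor of $k$. Hence some $kg_i$ is prime to $k$, and a conjugate of $w$ has arcs $\frac1k(1,i,j)$ with $i\le j\le\frac k2+1$. Doubling this conjugate gives:
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
j&\frac{k-1}2&\frac k2&\frac{k+1}2&\frac k2+1\\ \hline
k\cdot(\text{arcs of the double})&(1,1,k-2)&(0,2,k-2)&(1,2,k-3)&(2,2,k-4)\\
\text{conclusion}&k\le5&k=4&k\le7&k\le12
\end{array}$$
For $k=10,12$ the triple violates \eqref{eq:arcs}. So, up to conjugation, the arcs are
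$$\f12(0,1,1),\ \ \f13(1,1,1),\ \ \f14(1,1,2),\ \ \f15(1,1,3),\ \ \f16(1,1,4),\ \ \f17(1,2,4),\ \ \f18(1,2,5).$$
For $k=2,6,8$, \eqref{eq:arcs} gives $s(w)=0$. For $k=5$ we have $g_1=g_2$, so \eqref{eq:arcs} applies to both $\pm w$, and again $s(w)=0$. For $k=7$, both $s(w)$ and $2s(w)$ have norm at most $\frac17$, so $s(w)=0$.

If $K$ is not cyclic, it contains the full $p$-torsion of the quotient by the diagonal for some prime $p$. This includes elements with $g_1=0$, so $p=2$. Adding a suitable involution to an element of order $4$ would also give $g_1=0$. So $K$ is killed by $6$ and is generated by elements of orders $2$ and $6$, whence $s=0$.

If $s=0$ on $K$, then $H$ is the full preimage of $K$ in the group $\{x+y+z=0\}$. When $6K=0$, the list of arcs shows that $L\subseteq L_6$. Otherwise $K$ is cyclic of order $k\in\{4,5,7,8\}$, and up to order $H=\gen{\frac1{3k}(1,4,-5)}$. Then $L$ lies in $L_{11}$, $L_{25}$, $L_{21}$, or $L_{20}$.

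If $s\ne0$, then $K$ is cyclic of order $3$ or $4$, with $2s=0$ in the latter case. Up to order, $H$ is generated by $\frac19(1,4,7)$ or $\frac1{12}(1,7,10)$. So $L$ is $L_{28}$ or $L_{27}$. This completes the proof for $L\supseteq\Z^3$.

\section{The remaining lattices}\label{sect:odd}

Now let $L$ be good, with $L\cap\Delta\ne\emptyset$ and $L\cap\Z^3=D$. The vector $(1,1,1)$ has barycentric coordinates $(\frac12,\frac12,\frac12,\frac12)$ modulo $1$. It is therefore a multiple, modulo $D$, of every allowed point of $\Delta$ except those of shapes
\begin{equation}\label{eq:short}
(a,\f12,\f12)\text{ with $a$ of odd denominator},\qquad(\f13,\f14,\f14),\qquad(\f13,\f15,\f25).
\end{equation}
So only these shapes can arise in Proposition~\ref{prop:test}(1). The double of $(\frac13,\frac14,\frac14)$ is a dihedral point of $\Delta$. We may thus assume either that $L$ contains a point $(a,\frac12,\frac12)\in\Delta$, or that $L\cap\Delta$ has no dihedral point and contains $(\frac13,\frac15,\frac25)$. In both cases $L$ meets the $x$-axis in $\frac2n\Z$ with $n\ge3$ odd, and in the second case $3\mid n$.

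Let $Q$ be the image of $L$ in $(\Q/\Z)^2$ under $(y,z)$. For $q\in Q$, choose a lift $(y,z)$ with $b=|y|\le\frac12$ and $c=|z|\le\frac12$, and put
$$R(q)=\{\pm x:(x,y,z)\in L\},\qquad I(q)=(|b-c|,\,b+c).$$
If $\xi\in R(q)\cap I(q)$, then $(\|\xi\|,b,c)$ is in \eqref{eq:short}. The set $R(q)$ is an orbit of the group generated by reflections in the points of $\frac1n\Z$, so it meets each interval $[\frac jn,\frac{j+1}n]$ exactly once. Let $\eta(q)$ be its point in $[\delta,1-\delta]$, where $\delta=\frac{n-1}{2n}\ge\frac13$.

If $b+c>1-\delta$, then $\eta(q)\in I(q)$, and the resulting shape has sum greater than $1$. Hence
\begin{equation}\label{eq:large}
b+c>1-\delta\quad\Longrightarrow\quad(\|\eta(q)\|,b,c)\text{ is a dihedral shape in \eqref{eq:short}.}
\end{equation}

If $L\cap\Delta$ has no dihedral point, then \eqref{eq:large} and Lemma~\ref{lem:five} give $Q=\gen{(\frac15,\frac25)}$. Moreover $n=3$, since otherwise $\frac13+\frac2n$ would lie in $R(q)\cap I(q)$ for $q=(\frac15,\frac25)$. Thus
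\begin{equation}\label{eq:fifteen}
L=D+\Z(\f13,\f15,\f25)\subset L_8.
\end{equation}
From now on, we assume $(a,\frac12,\frac12)\in L$, so that $o\in Q$.

\begin{lemma}\label{lem:values}
Suppose that $n=3$, and define $\phi\colon Q\to\Q/\Z$ by $\phi(y,z)=3x$ for $(x,y,z)\in L$.
\begin{enumerate}
\item If $q$ has shape $(\frac13,\frac13)$, $(\frac14,\frac5{12})$, or $(\frac5{18},\frac7{18})$, then $0\in R(q)$, and so $\phi(q)=0$.
\item If $q$ has shape $(\frac16,\frac12)$, $(\frac14,\frac14)$, $(\frac16,\frac16)$, or $(\frac15,\frac25)$, then $\phi(q)=0$.
\item If $q$ has shape $(\frac13,\frac12)$, $(\frac16,\frac13)$, $(\frac18,\frac38)$, or $(\frac1{10},\frac3{10})$, then $\phi(q)=\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $R(q)$ avoids $I(q)\supseteq[\frac13,\frac23)$, so $\eta(q)=\frac23$.

(2) In the first three cases, $R(q)$ avoids $(\frac13,\frac23)$ or $(0,\frac13)$, so it lies in $\frac13\Z$. In the last, $\eta(q)=\frac13$ or $\eta(q)\ge\frac35$, so $\|\phi(q)\|\le\frac15$. The same holds for $2q$, and $5\phi(q)=0$.

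(3) The first case follows from \eqref{eq:large}. In the others, $2\phi(q)=0$ by (1) and (2), and $\frac13\notin R(q)$. So $\phi(q)=0$ would give $0\in R(q)$. Up to a signed permutation, $L$ would then contain $(0,\frac16,\frac13)$, or $(0,\frac1k,\frac3k)$ with $k\in\{8,10\}$. Six times the first vector lies in $\Z^3\setminus D$. Three times the second is congruent to $(1,\frac3k,\pm\frac1k)$ modulo $D$, which gives the forbidden point $(\frac13,\frac3k,\pm\frac1k)\in L$.
\end{proof}

\begin{lemma}\label{lem:Q}
Up to signed permutation, either $Q\subseteq C_6^2$, or $Q$ is generated by elements of shape $(\frac14,\frac14)$, or $Q$ is generated by one of
\begin{equation}\label{eq:cyclic}
(\f18,\f38),\quad(\f1{10},\f3{10}),\quad(\f1{12},\f5{12}),\quad(\f14,\f5{12}),\quad(\f5{18},\f7{18}).
\end{equation}
If $n\ge5$, then $\max\|u_\pm\|\ge\delta$ on $Q\setminus\{0,o\}$.
\end{lemma}

\begin{proof}
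Let $Q'\cong Q/\gen o$ be the image of $Q$ under $(u_+,u_-)$. Suppose first that a nonzero element of $Q'$ has both norms less than $\delta$. One of its preimages has $b+c>1-\delta$. By \eqref{eq:large}, we may take this preimage to be $(y,\frac12)$ with $y$ of odd order $m\ge3$. Then $Q$ contains $(\frac12-\frac1m,\frac12)$, and \eqref{eq:large} forces $\frac1m\ge\delta$. So $m=n=3$ and $Q\supseteq C_6\times C_2$.

Each coset of $C_6\times C_2$ has a representative with $b\ge\frac5{12}$ and $c\ge\frac14$. If $b+c>\frac23$, it lies in $C_6^2$ by what we just proved. Otherwise Lemma~\ref{lem:values}(1) puts both $(0,\frac5{12},\pm\frac14)$ in $L$, and hence $(0,0,1)\in L$, which is false. Thus $Q\subseteq C_6^2$.

In the remaining case, each nonzero element of $Q'$ has a coordinate of norm at least $\delta\ge\frac13$. Open squares of side $\frac13$ centered at the points of $Q'$ are disjoint, so $|Q'|\le9$. An element of order $k\ge4$ is, up to conjugation and signed permutation, either $(\frac13,\frac12)$ or $\frac1k(1,j)$ with $\frac k3\le j\le\frac k2$. Doubling excludes $k=7,8$ and $\frac19(1,4)$. This leaves
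$$(\f14,\f12),\quad(\f15,\f25),\quad(\f13,\f12),\quad(\f16,\f13),\quad(\f19,\f13),\quad(\f16,\f12).$$
The groups generated by the first five have the preimages \eqref{eq:cyclic}. The last has preimage in $C_6^2$, as do $\gen{(\frac12,\frac12)}$ and all groups killed by $3$. The other nontrivial groups killed by $2$ have preimage generated by elements of shape $(\frac14,\frac14)$. Finally, a noncyclic group of order $8$ would contain $(\frac14,\frac12)+(0,\frac12)$, which is impossible.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
If $Q\subseteq C_2^2$, then $L$ lies in a lattice of the series in Theorem~\ref{thm:main}(1). Assume otherwise.

Let $n=3$, and apply Lemma~\ref{lem:values} to each case of Lemma~\ref{lem:Q}. If $Q\subseteq C_6^2$, it is generated by its elements of order $6$ with both coordinates nonzero. On these $\phi=3y+3z$, so $L\subset L_6$. If $Q$ is generated by elements of shape $(\frac14,\frac14)$, then $\phi=0$ and $L\subset L_2$. In the five cases \eqref{eq:cyclic}, $L$ lies in $L_{14}$, $L_9$, $L_{11}$, $L_{22}$, $L_{19}$, respectively.

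Let $n\ge5$, so that $\delta\ge\frac25$. By Lemma~\ref{lem:Q}, $Q$ has no element of order $3$. Suppose that $q\in Q$ has shape $(\frac14,\frac14)$. The point of $R(q)$ in $[\frac1n,\frac2n]\subset I(q)$ must be $\frac13$. Then $n=5$ and $\frac1{15}\in R(q)$, which is impossible. Hence $Q=\gen q$ with $q=(\frac1{10},\frac3{10})$. Lemma~\ref{lem:Q} now gives $\delta\le\frac25$, so $n=5$.

We must have $\eta(2q)=\frac35$, that is, $R(2q)=1+\frac25\Z$. So $(x,\frac1{10},\frac3{10})\in L$ implies $x\in\frac15\Z$, and we may take $x\in\{0,1\}$. If $x=1$, tripling gives $(0,\frac3{10},-\frac1{10})\in L$. In both cases $L=L_{17}$.
\end{proof}

\section{Automorphisms and geometric genus}\label{sect:conseq}

We begin with the surfaces at the two ends of the classification.

\begin{example}\label{ex:elliptic}
The surface $X_{E_n}$ has equation $1+t_2^2t_3^2+t_1^n(t_2^2+t_3^2)=0$. The general fiber of $t_1$ has genus $1$, and toric automorphisms permute the fibers. Every quotient with $p_g>0$ is therefore elliptic. The surfaces $X_s$ of \cite[Section 6]{EL} belong to this series, since for them $L/D$ is generated by $\alpha=\frac1{4s}(2s-1,1,2s-1,1)$.
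\end{example}

\begin{example}\label{ex:fifteen}
In the basis $(\frac12,0,0)$, $(0,\frac16,\frac1{10})$, $(0,\frac16,-\frac1{10})$, the surface $X_{L_1}$ has equation
$$1+s^8t^{-2}+u^2(s^5t^{-5}+s^3t^3)=0.$$
It is thus birational to $w^2=st(s^8+t^2)(s^2+t^8)$. The $15$ points of $L_1\cap\Delta$ are
$$(\f12,\ \f12+\f j6,\ \f12+\f k{10}),\qquad j\equiv k\bmod2,\quad\f{|j|}3+\f{|k|}5<1.$$
They are not collinear. Two independent characters are algebraically independent on $X_{L_1}$, since this surface is not invariant under a one-dimensional torus. So the canonical image is a surface, and $X_{L_1}$ is of general type.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
The vector $(\frac1n,0,0)$ generates a subgroup of index $4$ in $E_n/D$. The first assertion therefore follows from Theorem~\ref{thm:main}, Example~\ref{ex:elliptic}, and Table~\ref{tab:main}. If $|L(X)/D|$ is odd, then $L(X)$ does not contain $\Z^3$ or a dihedral point, so it is the lattice \eqref{eq:fifteen}. This applies in particular to Sch\"utt's quintic
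$$x_0^3x_1x_2+x_1^3x_2x_3+x_2^3x_3x_0+x_3^3x_0x_1=0,$$
whose toric automorphism group has order $15$.
\end{proof}

For the second bound in Theorem~\ref{thm:genus}, we must exclude the first five lattices. As in \cite[Section 3]{Heijne}, we examine the equation at the coordinate points. Recall that $X$ is well-formed if any three weights are coprime and $X$ contains only finitely many singular points of the ambient space.

\begin{proposition}\label{prop:klt}
If $X$ is a well-formed Delsarte surface with quotient singularities, then $L(X)$ is none of $L_1,\dots,L_5$.
\end{proposition}

\begin{proof}
Suppose that $L=L(X)$ is one of these lattices. We first collect some constraints on the monomials.

The \textit{column} of a variable is the vector $(c_0,c_1,c_2,c_3)$ of its exponents in $M_0,\dots,M_3$. It has a zero entry, and $c_i-c_0=\ell(p_i)$ for a linear form $\ell=\lambda x+\mu y+\nu z$. In particular, $c_1-c_0=\mu+\nu$ and $c_3-c_2=\mu-\nu$. The lattice $L$ is the set on which these four forms are integral. For $L_1,\dots,L_5$, integrality shows that $(\mu,\nu)$ has the form
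$$(3j,5k),\quad(4j,4k),\quad(6j,6k),\quad(6j,2k),\quad(4j,6k),$$
respectively, with $j\equiv k\bmod2$ in the first and fourth cases. We obtain:
\begin{enumerate}
\item[(A)] In every column, $c_0\equiv c_1$ and $c_2\equiv c_3$ modulo $2$, and modulo $4$ if $L=L_2$.
\item[(B)] A column either has an entry at least $4$, or is \textit{short}, meaning that it is $(t,t,0,0)$ or $(0,0,t,t)$. Here $t=3$ if $L=L_2$, and $t=2$ otherwise.
\item[(C)] Some column has two entries that are at least $2$.
\end{enumerate}
To see (C), note that otherwise $\mu=\pm\nu$ for every column, by (A). Then $(0,y,0)\in L$ would imply $(0,\frac y2,\frac y2)\in L$. This fails for $y=\frac13,\frac14,\frac16,\frac16,\frac14$, respectively.

Each point of $L\cap\Delta$ gives a monomial of degree $\deg X$ divisible by $\Pi=x_0x_1x_2x_3$. There are at least two, so $\deg X>\deg\Pi$. Hence:
\begin{enumerate}
\item[(D)] No $M_i$ divides another $M_j$ or divides $\Pi$, and no product $M_iM_j$ divides $\Pi^2$.
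\end{enumerate}
By well-formedness, the affine surface obtained by setting $x_k=1$ covers an open subset of $X$ and is \'etale over it in codimension one. Its singularities are thus klt and Gorenstein, hence canonical. The Newton polyhedron condition \cite[Theorem 4.6]{Reid} gives:
\begin{enumerate}
\item[(E)] If the variables are given weights $(0,0,1,1)$, $(0,1,1,1)$, or $(0,1,1,2)$ in any order, then some $M_i$ has smaller weight than $\Pi$.
\end{enumerate}
Say that a monomial is \textit{near} $x_k$ if its degree in the other variables is at most $2$. By (E), each variable has some $M_i$ near it.

\smallskip
\noindent\textit{Suppose that no column is short.} Then each $x_k^4$ divides some $M_i$. Assume that one monomial $M$ of the equation is near two variables, say $x_0$ and $x_1$. By (D), $M$ divides $x_0^2x_1^2$ and has degree at least $3$. The same reasoning and (D) show that no monomial is near both $x_2$ and $x_3$. So two further monomials are near $x_2$ and $x_3$, and the fourth is divisible by $x_0^4x_1^4$. This contradicts (D).

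Thus each $x_k$ has its own monomial near it, and $x_k^4$ divides that monomial. By (C), the monomial near some $x_k$ is divisible by $x_j^2$ with $j\ne k$. Giving $x_k$ weight $0$, $x_j$ weight $2$, and the other variables weight $1$ contradicts (E).

\smallskip
\noindent\textit{Suppose that a column is short,} say that of $x_0$ is $(t,t,0,0)$. By (E), no square of a variable divides both $M_2$ and $M_3$. As the exponent matrix is invertible, no other column is short.

By (A) and (D), some variable has exponent in $M_0$ at least $2$ greater than in $M_1$. The same holds with the two exchanged, and for $M_2$ and $M_3$. The monomial near $x_0$ is therefore $x_0^tx_j^2$ or $x_j^2$, and (B) and (D) exclude the latter. So we may assume that $M_0=x_0^tx_1^2$ and $x_1\nmid M_1$. Then $t=2$ by (A), and by (B) we may assume $x_1^4\mid M_2$.

Neither $M_0$ nor $M_2$ is near $x_2$ or $x_3$, and by (D) neither $M_1$ nor $M_3$ is near both. So we may assume that $M_1=x_0^2x_2^b$ and that $M_3$ is near $x_3$. The weights $(2,1,0,1)$ in (E) show that $x_3^4\nmid M_3$. Hence $x_3^4\mid M_2$, and so $x_3^2\nmid M_3$. Now $M_3$ is divisible by a square and does not divide $M_2$, so it divides $x_2^2x_3$. Then $M_0M_3$ divides $\Pi^2$, contradicting (D).
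\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
By Theorem~\ref{thm:main} and Example~\ref{ex:elliptic}, a non-elliptic Delsarte surface with maximal Picard number and $p_g>0$ has $L(X)\subseteq L_i$ for some $i$. There are finitely many such lattices. If $p_g=0$ and $X$ is of general type, its Newton polytope has no interior lattice point and has nonempty Fine interior. Up to lattice equivalence, there are finitely many such polytopes in dimension three; see \cite{BKS} and \cite[Section 4]{EL}. This proves finiteness.

Counting points in the sublattices of prime index shows that proper sublattices of $L_1,\dots,L_5$ contain at most $8,6,9,6,7$ points of $\Delta$, respectively. Part (1) now follows from Table~\ref{tab:main} and Example~\ref{ex:fifteen}.

The bound in (2) follows from the same count and Proposition~\ref{prop:klt}. Each of $L_6$ and $L_7$ is generated over $D$ by its ten points in $\Delta$, so equality forces $L(X)$ to be one of them. Finally, $L_6=\frac16D$ and $L_7=\{3x\pm2y\pm2z\in\Z\}$ are the lattices of the two smooth sextics \eqref{eq:sextics}.
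\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS} V.~Batyrev, A.~Kasprzyk, and K.~Schaller, \textit{On the Fine interior of three-dimensional canonical Fano polytopes}, in: Interactions with Lattice Polytopes, Springer, 2022, 11--47.

\bibitem{Beauville} A.~Beauville, \textit{Some surfaces with maximal Picard number}, J. \'Ec. polytech. Math. \textbf{1} (2014), 101--116.

\bibitem{EL} L.~Esser and J.~Li, \textit{Weighted surfaces with maximal Picard number}, arXiv:2506.14037.

\bibitem{GV} E.~Ghate and T.~N.~Venkataramana, \textit{Sums of fractions and finiteness of monodromy}, arXiv:1612.04548.

\bibitem{Heijne} B.~Heijne, \textit{Picard numbers of complex Delsarte surfaces with only isolated ADE-singularities}, arXiv:1212.5006.

\bibitem{Persson} U.~Persson, \textit{Horikawa surfaces with maximal Picard numbers}, Math. Ann. \textbf{259} (1982), 287--312.

\bibitem{Reid} M.~Reid, \textit{Young person's guide to canonical singularities}, in: Algebraic Geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Amer. Math. Soc., 1987, 345--414.

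\bibitem{Schuett} M.~Sch\"utt, \textit{Quintic surfaces with maximum and other Picard numbers}, arXiv:0812.3519.

\bibitem{Schwarz} H.~A.~Schwarz, \textit{Ueber diejenigen F\"alle, in welchen die Gaussische hypergeometrische Reihe eine algebraische Function ihres vierten Elementes darstellt}, J. Reine Angew. Math. \textbf{75} (1873), 292--335.

\bibitem{Shioda86} T.~Shioda, \textit{An explicit algorithm for computing the Picard number of certain algebraic surfaces}, Amer. J. Math. \textbf{108} (1986), 415--432.

\end{thebibliography}

\end{document}
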